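\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SolKV}{\mathrm{SolKV}}
\newcommand{\SolAs}{\mathrm{SolAs}}
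\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\rk}{\operatorname{rank}}

\title[Rigid systems, $\mathsf{GRT}$ and $\mathsf{KRV}$]{Rigid Fuchsian systems characterise Kashiwara--Vergne solutions and Drinfel'd associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution $F$ of the first Kashiwara--Vergne (KV) equation has an associator $\Phi_F$, which is an automorphism of the free Lie algebra on three letters. The Alekseev--Torossian conjecture predicts that the second KV equation forces $\Phi_F$ to be horizontal, that is, a series in infinitesimal braids. We prove that this holds in every degree after evaluation on any rigid triple of matrices whose third matrix has rank one, and that this property is equivalent to the second KV equation. We also prove that $F$ comes from a Drinfel'd associator exactly when the same property holds for all rigid triples. The Kashiwara--Vergne and Grothendieck--Teichm\"uller Lie algebras are thus defined by one equation, imposed in rank one for the former and in all ranks for the latter. The proofs use Katz's middle convolution. The conjecture itself remains open.
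\end{abstract}

\maketitle

\section{Introduction}

Homomorphic expansions of parenthesised braids correspond to Drinfel'd associators \cite{BN}, and homomorphic expansions of welded foams correspond to solutions of the Kashiwara--Vergne equations \cite{BND}. Every associator produces a KV solution, and the symmetry groups of the two problems are related by an embedding $\rho:\mathsf{GRT}_1\to\mathsf{KRV}$ \cite{AT,AET}. Dancso, Hogan and Robertson \cite{DHR} construct this embedding diagrammatically. The main open question is the converse. Alekseev and Torossian conjecture that $\mathsf{KRV}\cong\mathsf{GRT}_1\times\K$, or equivalently that every KV solution comes from an associator, up to a central factor.

The conjecture concerns the value of an expansion on the foam which re-brackets three tubes. For a solution $F$ of the first KV equation, the corresponding automorphism of the free Lie algebra on $x,y,z$ is
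\[
\Phi_F=F^{1,23}F^{2,3}\big(F^{12,3}F^{1,2}\big)^{-1}.
\]
If $F$ comes from an associator, then $\Phi_F$ is \emph{horizontal}: it lies in the group $\exp(\ft_3)$ of infinitesimal braids. The problem is to deduce horizontality from the second KV equation, which is only a statement about cyclic words.

\medskip

In this paper we test horizontality on matrices. A triple $V=(X,Y,Z)$ of complex square matrices is the list of residues of a Fuchsian system with three finite singular points. An irreducible triple is \emph{rigid} if the conjugacy classes of $X$, $Y$, $Z$ and $X+Y+Z$ determine it up to simultaneous conjugation. Let $\ev_V$ denote the substitution $(x,y,z)\mapsto(\hbar X,\hbar Y,\hbar Z)$. We say that $F$ is \emph{horizontal on a class of triples} if there is a single $\varphi\in\exp(\ft_3)$ such that
\[
\ev_V\circ\,\Phi_F=\ev_V\circ\,\varphi\qquad\text{for every $V$ in the class.}
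\]
This is an equality of matrix-valued power series, not merely an equality up to conjugation.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $F$ be a solution of the first KV equation.
\begin{enumerate}
\item $F$ is a KV solution if and only if it is horizontal on the rigid triples with $\rk Z=1$.
\item $F$ comes from a Drinfel'd associator, up to the central factor, if and only if it is horizontal on all rigid triples.
\end{enumerate}
\end{thm*}

Rigid triples with $\rk Z=1$ exist in every dimension, and $\exp(\ft_3)$ acts faithfully on them. We also prove that KV solutions are horizontal on a larger class, which contains non-rigid triples and has no bound on $\rk Z$ (Definition~\ref{def:K}). Theorem~\ref{thm:lie} gives the corresponding characterisations of the Lie algebras of $\mathsf{KRV}$ and $\rho(\mathsf{GRT}_1)$.

We do not prove the Alekseev--Torossian conjecture. By part (2) it is a statement about rigid triples, and part (1) proves its rank one case in all degrees. Remark~\ref{rem:limit} explains why the higher ranks need a further idea.

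\medskip

The conjecture has been verified by computer up to weight $29$ by Naef and Willwacher \cite{NW}, and the Deligne--Drinfel'd conjecture on the freeness of $\grt$ was recently proved \cite{O,W}. Neither result is used here. The closest earlier work is that of Kuno \cite{Ku}, who describes the symmetric KV Lie algebra by a truncated, or \emph{emergent}, pentagon equation. Part (1) involves no truncation: words of every degree in $z$ contribute to it.

The operator $R$ below is the reduced coaction of Ren \cite{R}, and Lemma~\ref{lem:R} is a three-variable form of equations studied in \cite{Ku,R,HR}. Markarian \cite{M} relates convolution to the double shuffle relations, and Kawamura and Maesaka \cite{KM} present the KV equations as a weakening of those relations. Middle convolution is due to Katz \cite{Ka}. We use the matrix form of Dettweiler and Reiter \cite{DR}; see \cite{H} for a Lie-theoretic account.

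\subsection{Structure and Conventions}
Section~\ref{sec:prelim} reviews KV solutions and Katz's algorithm. In Section~\ref{sec:horizontal} we prove that KV solutions are horizontal in rank one. Section~\ref{sec:converse} contains the two converse statements and the proof of the main theorem.

The ground field $\K$ is a subfield of $\C$. Lie algebras are completed by degree. We write $A_n=\K\langle x_1,\dots,x_n\rangle$ and $(x,y,z)=(x_1,x_2,x_3)$. The coefficient of a word $w$ in $f$ is $\langle f,w\rangle$.

\section{Preliminaries: KV solutions, associators and rigid systems}\label{sec:prelim}

\subsection{Tangential derivations}
We recall the following from \cite[Sections 3 and 5]{AT}. The Lie algebra $\tder_n$ consists of the tuples $u=(a_1,\dots,a_n)$ of elements of the free Lie algebra $\lie_n$ with $\langle a_i,x_i\rangle=0$. Such a tuple acts as the derivation $u(x_i)=[x_i,a_i]$. The bracket of $u=(a_i)$ and $v=(b_i)$ has components $u(b_i)-v(a_i)+[a_i,b_i]$.

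The subalgebra $\sder_n$ of \emph{special} derivations is defined by $\sum_i[x_i,a_i]=0$. It contains the elements $t^{ij}$, which have $x_j$ in position $i$, $x_i$ in position $j$, and zeros elsewhere. These generate a copy of the infinitesimal braid Lie algebra $\ft_n$.

For $u=(a_1,a_2)\in\tder_2$ put
\[
u^{1,2}=\big(a_1(x,y),a_2(x,y),0\big),\qquad u^{12,3}=\big(a_1(x+y,z),a_1(x+y,z),a_2(x+y,z)\big),
\]
and define $u^{2,3}$ and $u^{1,23}$ similarly. These coface maps are Lie algebra homomorphisms and preserve special derivations. We use the same superscripts for their exponentials, and we set
\[
du=u^{2,3}-u^{12,3}+u^{1,23}-u^{1,2}.
\]

Define $\partial_i$ by $f=\langle f,1\rangle+\sum_i(\partial_if)x_i$, and let $\tr$ be the projection to cyclic words. The \emph{divergence} $\dv u=\sum_i\tr\big((\partial_ia_i)x_i\big)$ is a $1$-cocycle which vanishes on $\ft_n$. It integrates to the \emph{Jacobian} $J$, which satisfies
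\begin{equation}\label{eq:J}
J(gh)=J(g)+g\cdot J(h),\qquad J(e^u)=\frac{e^u-1}{u}\cdot\dv u.
\end{equation}
Both cocycles commute with the coface maps.

\subsection{KV solutions and associators}
Let $\Sol$ be the set of $F\in\exp(\tder_2)$ satisfying the first KV equation $F(e^xe^y)=e^{x+y}$. It is a torsor under left multiplication by $\exp(\sder_2)$. For a power series $f$ write $\delta f=\tr\big(f(x+y)-f(x)-f(y)\big)$, and put
\[
\SolKV=\{F\in\Sol\mid J(F)\in\operatorname{im}\delta\},\qquad \krv=\{u\in\sder_2\mid \dv u\in\operatorname{im}\delta\}.
\]
For $F\in\Sol$, both $F^{12,3}F^{1,2}$ and $F^{1,23}F^{2,3}$ send $e^xe^ye^z$ to $e^{x+y+z}$. Hence $\Phi_F\in\exp(\sder_3)$.

\begin{theorem}[\cite{AT,AET}]\label{thm:AET}\leavevmode
\begin{enumerate}
\item $\SolKV$ is an orbit of $\mathsf{KRV}=\exp(\krv)$.
\item The map $\rho(\psi)=\big(\psi(-x-y,x),\psi(-x-y,y)\big)$ embeds $\grt$ in $\krv$, and $d\rho(\psi)=\psi(t^{12},t^{23})$.
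\item Each Drinfel'd associator $\Phi$ gives a KV solution $\mu_\Phi$ with $\Phi_{\mu_\Phi}\in\exp(\ft_3)$. These solutions form an orbit of $\exp\rho(\grt)$.
\end{enumerate}
\end{theorem}

The element $t=t^{12}$ is central in $\sder_2$ and spans its part of degree at most two. We write
\[
\SolAs=\{e^{st}\mu_\Phi\mid s\in\K,\ \Phi\text{ an associator}\}\subset\SolKV .
\]
This is an orbit of $\exp(\K t\oplus\rho(\grt))$, and the conjecture states that $\SolAs=\SolKV$. Replacing $F$ by $e^{st}F$ conjugates $\Phi_F$ by $e^{s(t^{12}+t^{13}+t^{23})}$. So $\Phi_F\in\exp(\ft_3)$ for every $F\in\SolAs$.

The next two lemmas are known consequences of \cite{AT} and \cite{F}.

\begin{lemma}\label{lem:J}
If $F\in\SolKV$, then $J(\Phi_F)=0$.
\end{lemma}

\begin{proof}
Let $J(F)=\delta f$. The automorphism $F^{12,3}$ conjugates $x$ and $y$ by the same element, so it fixes $J(F^{1,2})$. By \eqref{eq:J},
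\[
J(F^{12,3}F^{1,2})=\tr\big(f(x+y+z)-f(x)-f(y)-f(z)\big).
\]
The same formula holds for $F^{1,23}F^{2,3}$. Its right-hand side is fixed by the special automorphism $\Phi_F$, so \eqref{eq:J} gives $J(\Phi_F)=0$.
\end{proof}

\begin{lemma}\label{lem:grt}
Let $u\in\sder_2$ be homogeneous of degree at least three. If $du\in\ft_3$, then $u\in\rho(\grt)$.
\end{lemma}

\begin{proof}
Write $du=\psi(t^{12},t^{23})$ with $\psi\in\lie_2$. The identity $d^2u=0$, read in $\ft_4\subset\sder_4$, is the linearised pentagon equation for $\psi$. Furusho \cite{F} proved that its Lie solutions of degree at least three lie in $\grt$. Thus $v=u-\rho(\psi)=(b_1,b_2)$ is special and $dv=0$. At $z=0$ the third component of $dv$ is $b_2$. So $b_2=0$, and then $[x,b_1]=0$ gives $b_1=0$.
\end{proof}

\subsection{Rigid systems and middle convolution}
A \emph{system} is a finite-dimensional complex vector space $V$ with three endomorphisms $(X,Y,Z)=(X_1,X_2,X_3)$. Rigid systems are always understood to be irreducible. We use two operations on systems.

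\begin{definition}
Let $W$ be a finite-dimensional space with two endomorphisms $X_W,Y_W$. The \emph{twist} of $V$ by $W$ is $V\otimes W$ with the endomorphisms
\[
X\otimes1+1\otimes X_W,\qquad Y\otimes1+1\otimes Y_W,\qquad Z\otimes1 .
\]
\end{definition}

Adding scalars to $X$ and $Y$ is a twist. Adding a scalar to $Z$ is not, although it also preserves rigidity.

\begin{definition}
Let $\lambda\in\C$, and let $e_1,e_2,e_3:V\to V^3$ be the inclusions. Put
\[
r_i(v_1,v_2,v_3)=X_1v_1+X_2v_2+X_3v_3+\lambda v_i .
\]
The \emph{convolution} $c_\lambda V$ is $V^3$ with the endomorphisms $X_i'=e_ir_i$. The subspaces $K=\bigoplus_ie_i(\ker X_i)$ and $L=\bigcap_i\ker r_i$ are invariant, and the \emph{middle convolution} is $\mc_\lambda V=c_\lambda V/(K+L)$.
\end{definition}

If $\lambda\neq0$ and $X+Y+Z+\lambda$ is invertible, then $L=0$. The following is the additive form of Katz's algorithm \cite{Ka}; see \cite[Appendix]{DR}, and \cite{CB} for an equivalent formulation by reflection functors.

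\begin{theorem}\label{thm:katz}
Let $V$ be a rigid system.
\begin{enumerate}
\item If $\lambda\ne0$ and at least two of the $X_i$ are non-zero, then $\mc_\lambda V$ is rigid and $\mc_{-\lambda}\mc_\lambda V\cong V$.
\item Suppose that $\dim V\geq2$ and that, for each $i$, $\ker X_i$ is an eigenspace of $X_i$ of the largest dimension. Then $\dim\mc_\lambda V<\dim V$ for some $\lambda\neq0$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:K}
Let $\calK$ be the smallest class of systems which contains the one-dimensional systems and is closed under isomorphisms, twists and middle convolutions.
\end{definition}

\begin{lemma}\label{lem:rankone}
Every rigid system with $\rk Z\leq1$ belongs to $\calK$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $\dim V\geq2$, then $\ker Z$ is already a largest eigenspace of $Z$. So Theorem~\ref{thm:katz}(2) applies after adding scalars to $X$ and $Y$ only. By irreducibility at least two of the $X_i$ are non-zero, so $V'=\mc_\lambda V$ is a smaller rigid system. The image of its third endomorphism lies in a quotient of $V/\ker Z$, so has dimension at most one. Hence $V'\in\calK$, and $V\cong\mc_{-\lambda}V'\in\calK$.
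\end{proof}

\section{KV solutions are horizontal in rank one}\label{sec:horizontal}

The plan is to split $\Phi_F$ into a horizontal factor and a remainder. From the remainder we extract a space of polynomials whose vanishing is preserved by both operations defining $\calK$.

\subsection{The horizontal factor}
We say that $P=(p_1,p_2,p_3)\in\sder_3$ is \emph{trivial on $V$} if $\ev_V\circ P=0$. This holds exactly when each homogeneous component of each $[x_i,p_i]$ vanishes on $V$. It is also equivalent to $\ev_V\circ\,e^P=\ev_V$, since each of $P$ and $e^P-1$ is a power series in the other without constant term.

The map $P\mapsto(p_1,p_2)|_{z=0}$ is a homomorphism $\tder_3\to\tder_2$. Let $\fk$ be its kernel in $\sder_3$. It sends $u^{1,2}$ and $u^{1,23}$ to $u$, and sends $u^{2,3}$ and $u^{12,3}$ to zero. Therefore $\Phi_F\in\exp(\fk)$ for $F\in\Sol$, and $du\in\fk$ for $u\in\sder_2$.

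Elements of $\fk$ take values in the ideal generated by $z$. By the formula for the bracket, the map
\[
\fk\longrightarrow\lie_2,\qquad P\longmapsto p_3|_{z=0},
\]
is therefore a homomorphism. It has the section $x\mapsto t^{13}$, $y\mapsto t^{23}$, whose image is $\fk\cap\ft_3$. Writing $\fn$ for its kernel, we obtain
\begin{equation}\label{eq:split}
\fk=\fn\rtimes(\fk\cap\ft_3),\qquad \fn=\{P\in\sder_3\mid p_i|_{z=0}=0\text{ for }i=1,2,3\}.
\end{equation}

\begin{definition}
For $F\in\Sol$, let $\Phi_F=e^{P_F}\varphi_F$ be the factorisation with $P_F\in\fn$ and $\varphi_F\in\exp(\fk\cap\ft_3)$. For $u\in\sder_2$, let $P(u)$ be the component of $du$ in $\fn$.
\end{definition}

Explicitly, $P(u)=du-a_2(t^{13},t^{23})$ when $u=(a_1,a_2)$ has degree at least two.

\subsection{From the divergence to convolution}
Let $R$ be the linear operator on $A_3$ which merges two equal adjacent letters, summed over all such pairs:
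\[
R(x_{i_1}\cdots x_{i_k})=\sum_{j\,:\,i_j=i_{j+1}}x_{i_1}\cdots\widehat{x_{i_j}}\cdots x_{i_k}.
\]
Thus $\langle Rf,v\rangle=\sum_j\langle f,v^{(j)}\rangle$, where $v^{(j)}$ is the word $v$ with its $j$-th letter doubled. The operator acts separately on the maximal blocks of a word, by $x_i^k\mapsto(k-1)x_i^{k-1}$, and never removes a whole block. It follows that
\begin{equation}\label{eq:expR}
e^{\lambda R}(x_{i_1}\cdots x_{i_k})=x_{i_1}\,(x_{i_2}+\lambda\delta_{i_1i_2})\cdots(x_{i_k}+\lambda\delta_{i_{k-1}i_k}).
\end{equation}

For the rest of this subsection, $P=(p_1,p_2,p_3)\in\fn$ is homogeneous of degree $n$ and $\dv P=0$.

\begin{lemma}\label{lem:R}
We have $Rp_i=-\partial_ip_i$ for each $i$. Every word occurring in $p_1$ or $p_2$ contains $z$ at least twice.
\end{lemma}

\begin{proof}
Since $P$ is special, $h=\sum_ip_ix_i=\sum_ix_ip_i$. So the coefficients of $h$ are invariant under cyclic rotation of words.

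Put $g=\sum_i(\partial_ip_i)x_i$. For a word $v$ of length $n$ we have $\langle g,v\rangle=\langle h,v^{(n)}\rangle$. As $\tr g=0$, the coefficients of $g$ on the $n$ rotations of $v$ add up to zero. Hence
\[
\sum_{j=1}^n\langle h,v^{(j)}\rangle=0 .
\]
Take $v=wx_i$. The terms with $j<n$ add up to $\langle Rp_i,w\rangle$, and the last term is $\langle\partial_ip_i,w\rangle$. This proves the first claim.

Let $i\in\{1,2\}$. Every word of $p_i$ contains $z$, because $P\in\fn$. If $w$ contains $z$ exactly once, then $wx_i$ is a rotation of $w'z$ for some word $w'$ in $x,y$. So $\langle p_i,w\rangle=\langle p_3,w'\rangle=0$.
\end{proof}

\begin{cons}
Cut each word containing $z$ just before its first $z$ and just after its last $z$. This writes every $q$ in the ideal generated by $z$ uniquely as
\[
q=\sum_{v,w}v\,q_{v,w}\,w,\qquad q_{v,w}\in\K z\oplus zA_3z,
\]
where $v,w$ run over the words in $x,y$. The \emph{core} of $P$ is the graded space $M$ spanned by all the $q_{v,w}$ for $q=p_1$ and $q=p_2$. By Lemma~\ref{lem:R}, $M\subset zA_3z$.
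\end{cons}

Let $\Delta:A_3\to A_3\otimes A_2$ be the algebra homomorphism with
\[
\Delta x=x\otimes1+1\otimes x,\qquad\Delta y=y\otimes1+1\otimes y,\qquad\Delta z=z\otimes1 .
\]

\begin{prop}\label{prop:core}
The core satisfies $R(M)\subset M$ and $\Delta(M)\subset M\otimes A_2$.
\end{prop}

\begin{proof}
Let $q=p_i$ with $i\in\{1,2\}$. The letters on the two sides of a cut are different. So if $m$ begins and ends with $z$, and $v,w$ are words in $x,y$, then
\[
R(vmw)=R(v)\,m\,w+v\,R(m)\,w+v\,m\,R(w).
\]
Therefore $(Rq)_{v,w}\equiv R(q_{v,w})$ modulo $M$. On the other hand, Lemma~\ref{lem:R} gives
\[
(Rq)_{v,w}=-(\partial_iq)_{v,w}=-q_{v,wx_i}\in M .
\]
This proves the first inclusion. It is here that we need $i\neq3$, so that $\partial_i$ does not remove a letter $z$.

Since $q$ is a Lie polynomial, $\Delta q=q\otimes1+1\otimes q|_{z=0}=q\otimes1$. Thus
\[
q\otimes1=\sum_{v',w'}\Delta(v')\,\Delta(q_{v',w'})\,\Delta(w'),
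\]
where $\Delta(v'),\Delta(w')\in A_2\otimes A_2$ and $\Delta(q_{v',w'})\in zA_3z\otimes A_2$. Take the $(v,w)$-component in the first tensor factor. Only the pairs $(v',w')$ containing $v$ and $w$ as subsequences contribute, and the pair $(v,w)$ itself contributes $\Delta(q_{v,w})$. So $q_{v,w}\otimes1-\Delta(q_{v,w})$ is a sum of terms
\[
(1\otimes\alpha)\,\Delta(q_{v',w'})\,(1\otimes\beta),\qquad \alpha,\beta\in A_2,\quad |v'|+|w'|>|v|+|w|.
\]
The second inclusion follows by descending induction on $|v|+|w|$.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:vanish}
Every $P\in\fn$ with $\dv P=0$ is trivial on every system in $\calK$.
\end{theorem}

\begin{proof}
We may assume that $P$ is homogeneous. If its core $M$ vanishes on $V$, then so do $p_1$ and $p_2$. Hence so do $[x,p_1]$, $[y,p_2]$ and $[z,p_3]=-[x,p_1]-[y,p_2]$. It is therefore enough to show that $M$ vanishes on $\calK$.

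\smallskip
\noindent\emph{Twists.} An element $m\in M$ acts on $V\otimes W$ through $\Delta m\in M\otimes A_2$. So if $M$ vanishes on $V$, it vanishes on $V\otimes W$.

\smallskip
\noindent\emph{One-dimensional systems.} These are twists of the systems $(0,0,\mu)$. Let $m\in M$ have degree $k$, and write $m(0,0,z)=cz^k$. The operator $R$ commutes with setting $x=y=0$, so $\langle R^{k-1}m,z\rangle=(k-1)!\,c$. But $R^{k-1}m\in M\subset zA_3z$. Hence $c=0$.

\smallskip
\noindent\emph{Middle convolutions.} We have $r_ie_j=X_j+\lambda\delta_{ij}$. So the word $x_{i_1}\cdots x_{i_k}$ acts on $c_\lambda V$ by
\begin{equation}\label{eq:word}
e_{i_1}\,(X_{i_2}+\lambda\delta_{i_1i_2})\cdots(X_{i_k}+\lambda\delta_{i_{k-1}i_k})\,r_{i_k}.
\end{equation}
Each word of $m\in M$ has $i_1=i_k=3$. Comparing \eqref{eq:word} with \eqref{eq:expR}, we see that $m$ acts as $e_3Nr_3$, for an endomorphism $N$ of $V$ with
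\[
ZN=(e^{\lambda R}m)(X,Y,Z).
\]
Suppose that $M$ vanishes on $V$. Then the right-hand side is zero, because $R(M)\subset M$. So $m$ maps $c_\lambda V$ into $e_3(\ker Z)\subset K$, and acts by zero on $\mc_\lambda V$.
\end{proof}

\begin{cor}\label{cor:KV}
If $F\in\SolKV$, then $P_F$ is trivial on $\calK$, that is, $\ev_V\circ\,\Phi_F=\ev_V\circ\,\varphi_F$ for all $V\in\calK$. If $u\in\krv$, then $P(u)$ is trivial on $\calK$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:J}, $J(\Phi_F)=0$, and $J(\varphi_F)=0$ because $\ft_3$ is divergence-free. So $\dv P_F=0$ by \eqref{eq:J}. For $u\in\sder_2$ with $c=\dv u$, we have
\begin{equation}\label{eq:dc}
\dv P(u)=\dv du=c(y,z)-c(x+y,z)+c(x,y+z)-c(x,y),
\end{equation}
which is zero when $c=\delta f$. Theorem~\ref{thm:vanish} applies in both cases.
\end{proof}

\section{Recovering the two groups from rigid systems}\label{sec:converse}

\subsection{What rank one detects}
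We construct a degenerate system as a limit of rigid systems with $\rk Z=1$.

\begin{lemma}\label{lem:test}
For each $N\geq1$ there is a family of systems $T_\lambda$, polynomial in $\lambda\in\C$, on a fixed space with a fixed vector $\iota$, such that:
\begin{enumerate}
\item a polynomial vanishing on all rigid systems with $\rk Z=1$ vanishes on each $T_\lambda$;
\item $ZX=ZY=0$ and $Z\iota=\lambda\iota$;
\item at $\lambda=0$ we have $Z=0$, and the vectors $w(X,Y)\iota$, for the words $w$ of length at most $N$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider systems $V$ with a factorisation $Z=\iota\pi$, where $0\neq\iota\in V$ and $\pi\in V^*$. Given $\lambda$, put $V'=V\oplus V\oplus\C$. For $v=(v_1,v_2,\alpha)$ put $s(v)=Xv_1+Yv_2+\alpha\iota$, and define
\[
X'v=(s(v)+\lambda v_1,0,0),\quad Y'v=(0,s(v)+\lambda v_2,0),\quad \iota'=(0,0,1),\quad \pi'v=\pi s(v)+\lambda\alpha .
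\]
If $\pi\neq0$, this is the quotient of $c_\lambda V$ by $e_3(\ker Z)$. If in addition $X$ and $Y$ are invertible, then for generic $\lambda$ it equals $\mc_\lambda V$ and $\pi'\neq0$.

Start with $V=\C$, $X=Y=0$, $\iota=1$ and $\pi=\mu$. For $j=1,\dots,N$, add scalars $a_j$ and $b_j$ to $X$ and $Y$, and then apply the construction with parameter $\lambda_j$. The resulting matrices are polynomial in $\mu,a_j,b_j,\lambda_j$. For generic parameters they form a rigid system with $\rk Z=1$, by Theorem~\ref{thm:katz}(1). So a polynomial vanishing on all such systems vanishes for every value of the parameters.

Let $T_\lambda$ be the system with $\lambda_N=\lambda$ and all other parameters zero. Then (1) holds. The covector $\pi$ is zero until the last step, which gives $\pi'v=\lambda\alpha$. This proves (2), and shows that $Z=0$ at $\lambda=0$.

In a step with parameter zero we have $sX'=Xs$, $sY'=Ys$ and $s\iota'=\iota$. Hence
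\[
X'w(X',Y')\iota'=\big(w(X,Y)\iota,0,0\big),\qquad Y'w(X',Y')\iota'=\big(0,w(X,Y)\iota,0\big).
\]
The linear independence in (3) follows by induction on the number of steps.
\end{proof}

\begin{prop}\label{prop:detect}
Suppose that $P\in\sder_3$ is trivial on all rigid systems with $\rk Z=1$. Then $P\in\fn$, and $\dv P$ has no terms of degree one in $z$.
\end{prop}

\begin{proof}
We may assume that $P$ is homogeneous of degree $n$. Apply Lemma~\ref{lem:test} with $N=n+1$. Evaluating $[x,p_1]$ and $[y,p_2]$ on $\iota\in T_0$ shows that both vanish at $z=0$. Since $\langle p_i,x_i\rangle=0$, so do $p_1$ and $p_2$.

By Lemma~\ref{lem:test}(2), only the words $wz^k$, with $w$ a word in $x,y$, can act non-trivially on $\iota$. Therefore
\[
0=[z,p_3]\,\iota=-\sum_{k\geq0}\lambda^{k+1}\sum_{w\neq1}\langle p_3,wz^k\rangle\,w(X,Y)\iota .
\]
Dividing by $\lambda$ and setting $\lambda=0$ gives $\langle p_3,w\rangle=0$ for all $w$, so $P\in\fn$. We can now divide by $\lambda^2$, and setting $\lambda=0$ gives $\langle p_3,wz\rangle=0$ for $w\neq1$. This also holds for $w=1$, by the definition of $\tder_3$. Finally, the part of $\dv P$ of degree one in $z$ is $\sum_w\langle p_3,wz\rangle\tr(wz)$, because every word of $p_1$ and $p_2$ contains $z$ at least twice. That claim of Lemma~\ref{lem:R} used only $P\in\fn$.
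\end{proof}

In particular $\ft_3$ acts faithfully on these systems, since $\fn\cap\ft_3=0$.

\subsection{What all ranks detect}

\begin{prop}\label{prop:faithful}
A homogeneous element of $A_3$ which vanishes on all rigid systems is zero.
\end{prop}

\begin{proof}
Let $f$ be a non-zero counterexample of least degree. Its degree is positive, so $f=\sum_ix_if_i$. Let $V$ be rigid. For $a\in\C^3$ let $V_a$ be the rigid system $(X_i+a_i)$.

For generic $(a,\lambda)$ we have $K=L=0$, so $c_\lambda V_a=\mc_\lambda V_a$ is rigid. Hence $f$ vanishes on $c_\lambda V_a$ for all $(a,\lambda)$, and in particular for $\lambda=0$. By \eqref{eq:word}, the $(i,j)$ block of $f$ on $c_0V_a$ is $f_i(V_a)\,(X_j+a_j)$. The second factor is invertible for generic $a$, so $f_i(V_a)=0$ for all $a$.

Thus each $f_i$ vanishes on all rigid systems. By minimality each $f_i$ is zero, a contradiction.
\end{proof}

\subsection{The characterisations}
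We begin with the symmetry Lie algebras.

\begin{theorem}\label{thm:lie}
Let $u\in\sder_2$.
\begin{enumerate}
\item $u\in\krv$ if and only if $P(u)$ is trivial on all rigid systems with $\rk Z=1$.
\item $u\in\K t\oplus\rho(\grt)$ if and only if $P(u)$ is trivial on all rigid systems.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $t\in\krv$ and $dt=0$, we may assume that $u$ is homogeneous of degree $n\geq3$.

(1) Necessity is Corollary~\ref{cor:KV} together with Lemma~\ref{lem:rankone}. For sufficiency put $c=\dv u$. Define $c'\in A_2$ by requiring that $\tr(c'z)$ be the part of $c(x,y+z)$ which is linear in $z$, and write $c'(x,0)=\kappa x^{n-1}$. By Proposition~\ref{prop:detect}, the part of \eqref{eq:dc} which is linear in $z$ vanishes. The map $w\mapsto\tr(wz)$ is injective on $A_2$, so
\[
c'=\kappa\big((x+y)^{n-1}-y^{n-1}\big).
\]
The element $c_0=\delta(\kappa x^n/n)$ satisfies $c_0'=c'$. Now $c\mapsto\tr(c'y)$ multiplies each cyclic word by its degree in $y$, so $c-c_0$ does not involve $y$. Both $c$ and $c_0$ vanish at $y=0$. Hence $c=c_0$, and $u\in\krv$.

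(2) By Proposition~\ref{prop:faithful}, the condition says that $P(u)=0$, that is, $du\in\ft_3$. Apply Theorem~\ref{thm:AET}(2) and Lemma~\ref{lem:grt}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F\in\Sol$.
\begin{enumerate}
\item $F\in\SolKV$ if and only if $F$ is horizontal on the rigid systems with $\rk Z=1$. In this case $F$ is horizontal on all of $\calK$.
\item $F\in\SolAs$ if and only if $F$ is horizontal on all rigid systems.
\end{enumerate}
In both cases the horizontal element is unique and equals $\varphi_F$.
\end{theorem}

\begin{proof}
A KV solution is horizontal on $\calK$ by Corollary~\ref{cor:KV}, and $\calK$ contains the rigid systems with $\rk Z=1$ by Lemma~\ref{lem:rankone}. An element of $\SolAs$ is horizontal on every system.

Conversely, suppose that $F$ is horizontal on one of the two classes of rigid systems, with horizontal element $\varphi$. Then $\log(\Phi_F\varphi^{-1})$ is trivial on that class, so it lies in $\fn$ by Proposition~\ref{prop:detect}. The decomposition \eqref{eq:split} gives $\varphi=\varphi_F$. Thus $P_F$ is trivial on the class.

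Let $(O,\mathfrak h)$ be $(\SolKV,\krv)$ in case (1), and $(\SolAs,\K t\oplus\rho(\grt))$ in case (2). In both cases $O$ is an orbit of $\exp(\mathfrak h)$. Take any $F_0\in O$ different from $F$, and let $u\in\sder_2$ be the lowest term of $\log(FF_0^{-1})$, of degree $n$. Elements of degree $n$ are central modulo higher degrees, so
\[
\Phi_F\equiv e^{du}\,\Phi_{F_0},\qquad P_F\equiv P_{F_0}+P(u)\qquad\text{modulo degrees greater than $n$.}
\]
Both $P_F$ and $P_{F_0}$ are trivial on the class, and hence so is $P(u)$. By Theorem~\ref{thm:lie}, $u\in\mathfrak h$.

Thus $e^uF_0\in O$ agrees with $F$ through degree $n$. Repeating this step gives a convergent product in $\exp(\mathfrak h)$ which takes $F_0$ to $F$. Therefore $F\in O$.
\end{proof}

\begin{cor}
The Alekseev--Torossian conjecture holds if and only if, for solutions of the first KV equation, horizontality on the rigid systems with $\rk Z=1$ implies horizontality on all rigid systems.
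\end{cor}

\begin{remark}\label{rem:limit}
The only step of Katz's algorithm missing from the definition of $\calK$ is the addition of a scalar to $Z$. Theorem~\ref{thm:vanish} becomes false if this step is allowed. Let $\sigma_3,\sigma_5\in\grt$ be the generators of degrees three and five, and put $u=[\rho(\sigma_3),\rho(\sigma_5)]\neq0$. Special derivations annihilate $\operatorname{im}\delta$, so the cocycle property gives $\dv u=0$. Then $u^{2,3}$ is a non-zero divergence-free element of $\fn$, and by Proposition~\ref{prop:faithful} it is non-trivial on some rigid system. A proof of the full conjecture along these lines must therefore use more about $P_F$ than the vanishing of its divergence, for instance the pentagon equation satisfied by $\Phi_F$ \cite{AT}.
\end{remark}

\end{document}
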